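\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}_2}
\newcommand{\tpsi}{\widetilde{\psi}}
\newcommand{\tnu}{\widetilde{\nu}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Porous medium equations with L\'evy-type pressure]{A Short Construction of Gradient Flow Solutions for Porous Medium Equations with L\'evy-type Pressure}
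\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Foghem, Padilla-Garza and Schmidtchen on the minimizing movement scheme for porous medium equations with a nonlocal L\'evy-type pressure. The entropy estimate, the $L^p$ bounds, the Euler--Lagrange equation and the energy dissipation inequality all come from one inequality, obtained by replacing a piece of the optimal transport plan. The weak formulation and the energy dissipation inequality turn out to hold for every nonzero symmetric L\'evy kernel and every initial probability measure with finite energy and finite second moment.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

We consider the Cauchy problem
\begin{align}\label{eq:main}
\begin{cases}
\partial_t u-\operatorname{div}(u\nabla v)=0 &\text{in } Q:=\R^d\times(0,\infty),\\
Lv=u &\text{in } Q,\\
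u(0)=u_0,
\end{cases}
\end{align}
where $u_0$ belongs to the set $\cP$ of probability measures on $\R^d$ with finite second moment. The density $u$ determines the pressure $v$ through the L\'evy operator
\[
Lf(x)=2\operatorname{p.v.}\int_{\R^d}(f(x)-f(y))\nu(x-y)\dd y.
\]
Throughout, $\nu\geq0$ is a \emph{L\'evy kernel}, by which we mean
\begin{align}\tag{$L$}\label{eq:levy}
\nu(h)=\nu(-h)\qquad\text{and}\qquad 0<\int_{\R^d}(1\wedge|h|^2)\nu(h)\dd h<\infty,
\end{align}
with $a\wedge b=\min(a,b)$. For the Fourier transform $\widehat f(\xi)=(2\pi)^{-d/2}\int e^{-i\xi\cdot x}f(x)\dd x$, the symbol of $L$ is
\begin{align}\label{eq:symbol}
\psi(\xi)=2\int_{\R^d}(1-\cos(\xi\cdot h))\nu(h)\dd h,
\end{align}
and $v=L^{-1}u$ stands for $\widehat v=\psi^{-1}\widehat u$, where $\psi^{-1}=1/\psi$. Formally, Eq.~\eqref{eq:main} is the gradient flow of
\[
\cF(u)=\frac12\int_{\R^d}|\widehat u(\xi)|^2\psi^{-1}(\xi)\dd\xi
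\]
for the $2$-Wasserstein distance $W$. This suggests the minimizing movement scheme of Jordan, Kinderlehrer and Otto \cite{JKO98},
\begin{align}\label{eq:scheme}
u_\tau^0=G_{\omega(\tau)}*u_0,\qquad
u_\tau^k\in\argmin_{\rho\in\cP}\Big\{\cF(\rho)+\frac1{2\tau}W^2(\rho,u_\tau^{k-1})\Big\},\quad k\geq1.
\end{align}
Here $G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$ and $\omega(\tau)=1/|\log(\tau\wedge\frac12)|$, as in \cite{FPS25}.

\subsection{Relation to earlier work}
For $L=(-\Delta)^s$, weak solutions were constructed by Caffarelli and V\'azquez \cite{CV11}. Lisini, Mainini and Segatti \cite{LMS18} obtained them from the scheme \eqref{eq:scheme}, and Foghem, Padilla-Garza and Schmidtchen \cite{FPS25} extended that construction to L\'evy operators. Recently, Carrillo, Guimar\~aes, Padilla-Garza and Shu \cite{CGPS26} followed the strategy of \cite{FPS25} for anisotropic Riesz potentials with a drift.

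The longest argument in \cite{FPS25} concerns the Euler--Lagrange equation. There the minimizer is pushed forward by diffeomorphisms, which requires the invariance of a nonlocal Sobolev space under bi-Lipschitz maps, a compact embedding, estimates of Newtonian potentials and an approximation by smooth densities. The $L^p$ bounds use a regularized nonlinear diffusion as an auxiliary flow. The energy dissipation inequality is derived, in all three of \cite{LMS18,FPS25,CGPS26}, from De Giorgi's variational interpolation.

\subsection{Our contribution}
We prove \cite[Theorem 1.1]{FPS25} without any of these tools. We remove a small multiple of a piece of the optimal plan between $u_\tau^k$ and $u_\tau^{k-1}$ and send its mass elsewhere. This perturbation is linear and $\cF$ is quadratic, so the first variation is immediate (Lemma~\ref{lem:key}). Three choices of the new destination give everything we need.
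\begin{itemize}
\item Applying the heat flow to the piece of $u_\tau^k$ gives the entropy estimate and the $L^p$ bounds.
\item Translating the piece of $u_\tau^k$ gives the Euler--Lagrange equation.
\item Translating the piece of $u_\tau^{k-1}$ gives the energy dissipation inequality.
\end{itemize}
To pass to the limit in $u\nabla v$, we observe that the density converges strongly if $\nu$ is integrable, and the pressure gradient converges strongly if it is not.

Several ingredients are borrowed. Comparison with an auxiliary flow is the flow interchange of Matthes, McCann and Savar\'e \cite{MMS09}. The resulting entropy estimate appears in \cite{LMS18,FPS25}, and the use of entropy decay to handle data of infinite entropy comes from \cite{LMS18}. Linear perturbations and restrictions of optimal plans are classical, see \cite[Chapter 7]{San15} and \cite[Chapter 4]{Vil09}. For local energies, Jacobs, Kim and Tong \cite{JKT20} obtain pointwise conditions like those of Theorem~\ref{thm:EL} by duality. Lavenant \cite{Lav17} applies the heat flow separately to the phases of an incompressible fluid. The exchange of roles between $u$ and $\nabla v$ in the compactness argument is noted for $L=-\Delta$ in \cite[Section 7]{FPS25}. We have not seen elsewhere the arguments used for Proposition~\ref{prop:Lp} and Theorem~\ref{thm:EDI}.

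\subsection{Main result and comments}
For an even weight $\phi>0$ and real $f,g$, we write
\[
(f,g)_\phi=\int_{\R^d}\widehat f\,\overline{\widehat g}\,\phi\dd\xi,\qquad \|f\|_\phi^2=(f,f)_\phi.
\]
The space $\dot H^\phi$ is defined by $\|f\|_\phi<\infty$, and $H^\phi=\dot H^\phi\cap L^2$ carries the norm $\|\cdot\|_{1+\phi}$. Function spaces are over $\R^d$ unless otherwise indicated. Besides $\psi^{-1}$, we use the weights
\[
\tpsi(\xi)=|\xi|^2\psi^{-1}(\xi)\qquad\text{and}\qquad\psi^*(\xi)=|\xi|^2\psi^{-2}(\xi),
\]
so that $\|\nabla L^{-1}f\|_{L^2}=\|f\|_{\psi^*}$. The entropy is $\cH(\rho)=\int\rho\log\rho\dd x$, with value $+\infty$ if $\rho$ has no density. We denote by $D(\cF)$ and $D(\cH)$ the subsets of $\cP$ on which $\cF$ and $\cH$ are finite.

\begin{theorem}\label{thm:main}
Let $\nu$ satisfy \eqref{eq:levy} and let $u_0\in\dot H^{\psi^{-1}}\cap\cP$. In the statements below, $T>0$ is arbitrary.
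\begin{enumerate}[$(i)$]
\item \emph{\textbf{Discrete solutions.}} For each $\tau>0$, the scheme \eqref{eq:scheme} has exactly one solution, and $u_\tau^k\in\dot H^{\tpsi}\cap\dot H^{\psi^{-1}}\cap\cP$ for all $k\geq0$.

\item \emph{\textbf{Convergence of the density.}} Set $u_\tau(t)=u_\tau^{\lceil t/\tau\rceil}$. There are $\tau_n\to0$ and a curve $u\in AC^2([0,\infty),(\cP,W))$ with $u(0)=u_0$ such that $u_{\tau_n}(t)\to u(t)$ narrowly for every $t\geq0$. If $u_0\in D(\cH)$, then $u_{\tau_n}\rightharpoonup u$ weakly in $L^2(0,T;H^{\tpsi})$. If moreover
\begin{align}\label{eq:compact}
\sup_{\xi\neq0}\frac{|e^{i\xi\cdot h}-1|^2}{\tpsi(\xi)}\longrightarrow0\qquad\text{as } h\to0,
\end{align}
then $u_{\tau_n}\to u$ strongly in $L^2(0,T;L^2)$.

\item \emph{\textbf{Convergence of the velocity.}} Set $v_\tau=L^{-1}u_\tau$ and $v=L^{-1}u$. If $u_0\in D(\cH)$, then $\nabla v\in L^2(0,T;L^2)$ and $\nabla v_{\tau_n}\rightharpoonup\nabla v$ weakly in this space.

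\item \emph{\textbf{Weak formulation.}} The functions $u$ and $\nabla v$ are locally square integrable in $Q$, and
\begin{align}\label{eq:weak}
\iint_Q(\partial_t\varphi-\nabla\varphi\cdot\nabla v)\,u\dd x\dd t=0\qquad\text{for all }\varphi\in C_c^\infty(Q).
\end{align}

\item \emph{\textbf{Energy dissipation.}} We have
\begin{align}\label{eq:EDI}
\cF(u(T))+\int_0^T\!\!\int_{\R^d}u\,|\nabla v|^2\dd x\dd t\leq\cF(u_0).
\end{align}

\item \emph{\textbf{Entropy and $L^p$ bounds.}} Let $t\geq0$. If $u_0\in D(\cH)$, then $\cH(u(t))\leq\cH(u_0)$. If $\tpsi$ is the symbol of a L\'evy kernel $\tnu$ and $u_0\in L^p$ with $1<p<\infty$, then $\|u(t)\|_{L^p}\leq\|u_0\|_{L^p}$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.1]{FPS25}. There, item $(iii)$ assumes $\psi\geq c(1\wedge|\xi|^2)$, which in fact always holds. Item $(iv)$ assumes in addition \eqref{eq:compact}, $u_0\in D(\cH)$, and that $\tpsi$ is the symbol of a unimodal kernel with a doubling property. The strong convergence in $(ii)$ is stated there locally in space.

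The paper is arranged as follows. Section~\ref{sec:symbol} contains two elementary lemmas on the symbol. Section~\ref{sec:scheme} lists the textbook facts on optimal transport that we use and constructs the limit curve in the usual way. In Section~\ref{sec:regularity} we prove the basic inequality and deduce $(i)$ and $(vi)$. Section~\ref{sec:convergence} completes $(ii)$ and $(iii)$, and Section~\ref{sec:solution} proves $(iv)$ and $(v)$. Examples follow in Section~\ref{sec:examples}. No result of \cite{LMS18,FPS25,CGPS26} is used. Constants $c,C>0$ never depend on $\tau$ or $k$.

\section{L\'evy symbols and nonlocal function spaces}\label{sec:symbol}

The kernel $\nu$ enters the proof only through the following lemma.

\begin{lemma}[Bounds on the symbol]\label{lem:symbol}
The symbol $\psi$ is even and continuous, and
\begin{align}\label{eq:bounds}
c(1\wedge|\xi|^2)\leq\psi(\xi)\leq C(1+|\xi|^2).
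\end{align}
Moreover, at least one of $\psi$ and $\tpsi$ tends to $+\infty$ as $|\xi|\to\infty$.
\end{lemma}

\begin{proof}
Continuity and the upper bound follow from $1-\cos(\xi\cdot h)\leq2(1+|\xi|^2)(1\wedge|h|^2)$. For $\xi\neq0$ we have $\cos(\xi\cdot h)<1$ for a.e.\ $h$, so $\psi(\xi)>0$. Choose a ball $B_R$ centered at the origin on which $\nu$ is not a.e.\ zero. For $|\xi|\leq1/R$,
\[
\psi(\xi)\geq\frac12\int_{B_R}(\xi\cdot h)^2\nu(h)\dd h\geq c|\xi|^2,
\]
since the middle term is a positive definite quadratic form. The Riemann--Lebesgue lemma, applied to the integrable kernels $\nu\mathbf 1_{\{|h|>\delta\}}$, gives upon letting $\delta\to0$
\[
\liminf_{|\xi|\to\infty}\psi(\xi)\geq2\int_{\R^d}\nu\dd h\in(0,\infty].
\]
This proves \eqref{eq:bounds}, and shows that $\psi\to\infty$ if $\nu\notin L^1$. If $\nu\in L^1$, then $\psi$ is bounded and $\tpsi\to\infty$.
\end{proof}

From now on, $u_0\in D(\cF)$ is fixed.

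\begin{lemma}[Energy and pressure]\label{lem:pressure}
The weights $\psi^{-1}$ and $\psi^*$ are locally integrable, and for $\rho\in\cP$,
\begin{align}\label{eq:norms}
\cF(\rho)\leq C\big(1+\|\rho\|_{L^2}^2\big),\qquad
\|\rho\|_{L^2}^2+\|\nabla L^{-1}\rho\|_{L^2}^2\leq C\big(1+\|\rho\|_{\tpsi}^2\big).
\end{align}
If $\rho,\sigma\in\cP\cap L^2$, then $L^{-1}\rho\in L^\infty+L^2$ and
\begin{align}\label{eq:pairing}
(\rho,\sigma)_{\psi^{-1}}=\int_{\R^d}\sigma\,L^{-1}\rho\dd x.
\end{align}
\end{lemma}

\begin{proof}
Since $\widehat{u_0}$ is continuous and nonzero at the origin, $\cF(u_0)<\infty$ forces $\psi^{-1}\in L^1_{\rm loc}$. By \eqref{eq:bounds}, $\tpsi$ is locally bounded, so $\psi^*=\tpsi\psi^{-1}\in L^1_{\rm loc}$ too. To get \eqref{eq:norms}, use $|\widehat\rho|\leq1$ on $B_1$, and use $\psi^{-1}\leq C$ and $1+\psi^*\leq C\tpsi$ outside $B_1$. The same splitting shows that $\psi^{-1}\widehat\rho\in L^1+L^2$ when $\rho\in\cP\cap L^2$. Then \eqref{eq:pairing} follows from Fubini's theorem for the first part and Plancherel's theorem for the second.
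\end{proof}

\section{The minimizing movement scheme}\label{sec:scheme}

Recall that $W^2(\rho,\mu)$ is the minimum of $\int|x-y|^2\dd\gamma$ over all plans $\gamma$ with first marginal $\rho$ and second marginal $\mu$. Mixing plans shows that $W^2(\cdot,\mu)$ is convex, and adding a Gaussian displacement shows that $W^2(G_t*\rho,\rho)\leq2dt$. We use four standard facts.
\begin{enumerate}[(W1)]
\item $W$ is jointly narrowly lower semicontinuous, and closed balls of $(\cP,W)$ are narrowly compact \cite[Sections 5.1 and 7.1]{AGS08}.
\item If maps $w_n\colon[0,T]\to\cP$ take values in a fixed ball and $\limsup_nW(w_n(s),w_n(t))\leq C|t-s|^{1/2}$ for all $s,t$, then a subsequence converges narrowly at every $t$ \cite[Proposition 3.3.1]{AGS08}.
\item On each ball of $(\cP,W)$, the entropy $\cH$ is well defined, bounded below and narrowly lower semicontinuous \cite[Section 4]{JKO98}, \cite[Section 9.3]{AGS08}.
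\item For $\sigma\in\cP$, $\mu\in D(\cH)$ and $t>0$, the heat flow satisfies \cite[Theorem 11.1.4 and Section 11.2]{AGS08}
\[
W^2(G_t*\sigma,\mu)-W^2(\sigma,\mu)\leq2t\big(\cH(\mu)-\cH(G_t*\sigma)\big).
\]
\end{enumerate}
A curve $u$ lies in $AC^2([0,\infty),(\cP,W))$ if there is $m\in L^2(0,\infty)$ such that $W(u(s),u(t))\leq\int_s^tm$ whenever $0\leq s\leq t$.

\begin{theorem}[Discrete solutions and the limit curve]\label{thm:scheme}
The energy $\cF$ is narrowly lower semicontinuous, and \eqref{eq:scheme} has a unique solution, which lies in $D(\cF)$. For $\tau\leq1$ and $t\leq T$, the measures $u_\tau(t)$ stay in a fixed ball of $\cP$. Along a sequence $\tau_n\to0$, they converge narrowly for every $t\geq0$ to a curve $u\in AC^2([0,\infty),(\cP,W))$ with $u(0)=u_0$.
\end{theorem}

\begin{proof}
Narrow convergence implies pointwise convergence of Fourier transforms, so $\cF$ is lower semicontinuous by Fatou's lemma. Minimizers exist by (W1), and they are unique because $\cF$ is strictly convex on $D(\cF)$.

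Put $m_\tau=W(u_\tau^k,u_\tau^{k-1})/\tau$ on $((k-1)\tau,k\tau]$. Comparing $u_\tau^k$ with $u_\tau^{k-1}$ in \eqref{eq:scheme} and summing over $k$, we find
\begin{align}\label{eq:speed}
\int_0^\infty m_\tau^2\dd t\leq2\cF(u_\tau^0)\leq2\cF(u_0).
\end{align}
Hence, for $0\leq s\leq t$,
\[
W(u_\tau(s),u_\tau(t))\leq\int_s^{t+\tau}m_\tau\leq\sqrt{2\cF(u_0)(t-s+\tau)}.
\]
Also $W^2(u_\tau^0,u_0)\leq2d\,\omega(\tau)\to0$. Thus $u_\tau(t)$ stays in a fixed ball, and (W2) with a diagonal argument gives a limit $u$ with $u(0)=u_0$. We may assume that $m_{\tau_n}\rightharpoonup m$ in $L^2(0,\infty)$. Then $W(u(s),u(t))\leq\int_s^tm$ by (W1).
\end{proof}

\section{Regularity of discrete solutions}\label{sec:regularity}

When $\tau$ is fixed, we write $u^k=u_\tau^k$ and $v^k=L^{-1}u^k$. For $k\geq1$, let $\gamma^k$ be an optimal plan whose marginal is $u^k$ in the variable $x$ and $u^{k-1}$ in the variable $y$.

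\begin{definition}
A \emph{piece} of $\gamma^k$ is a probability measure $\theta\gamma^k$, where $\theta\geq0$ is a bounded Borel function on $\R^d\times\R^d$. We always denote its first marginal by $\sigma$ and its second marginal by $\mu$. Note that $\sigma\leq(\sup\theta)u^k$ and $\mu\leq(\sup\theta)u^{k-1}$.
\end{definition}

\begin{lemma}[Replacing a piece]\label{lem:key}
Let $\theta\gamma^k$ be a piece with $\sigma\in D(\cF)$. For every $\rho\in D(\cF)$,
\begin{align}\label{eq:key}
2\tau\,(u^k,\sigma-\rho)_{\psi^{-1}}\leq W^2(\rho,\mu)-\int|x-y|^2\,\theta\dd\gamma^k.
\end{align}
\end{lemma}

\begin{proof}
Let $\pi$ be an optimal plan between $\rho$ and $\mu$. For small $\eps>0$, the measure $\gamma^k+\eps(\pi-\theta\gamma^k)$ is nonnegative, so it is a plan between $u^k+\eps(\rho-\sigma)$ and $u^{k-1}$. The minimality of $u^k$ gives
\[
0\leq\eps\,(u^k,\rho-\sigma)_{\psi^{-1}}+\frac{\eps^2}2\|\rho-\sigma\|_{\psi^{-1}}^2
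+\frac\eps{2\tau}\Big(W^2(\rho,\mu)-\int|x-y|^2\,\theta\dd\gamma^k\Big).
\]
Divide by $\eps$ and let $\eps\to0$.
\end{proof}

Suppose also that $\mu\in D(\cH)$, and take $\rho=G_t*\sigma$. The last integral in \eqref{eq:key} is at least $W^2(\sigma,\mu)$, so (W4) and (W3) give
\begin{align}\label{eq:heat}
\tau\limsup_{t\downarrow0}\int_{\R^d}\widehat{u^k}\,\overline{\widehat\sigma}\;\frac{1-e^{-t|\xi|^2}}{t\,\psi(\xi)}\dd\xi\leq\cH(\mu)-\cH(\sigma).
\end{align}
The fraction in the integral increases to $\tpsi(\xi)$ as $t\downarrow0$. We apply \eqref{eq:heat} first to the whole plan, and then to a piece weighted by a power of the density.

\begin{proposition}[Entropy estimate]\label{prop:entropy}
For all $k\geq0$ we have $u^k\in H^{\tpsi}\cap D(\cH)$ and $\nabla v^k\in L^2$. For $k\geq1$,
\begin{align}\label{eq:entropy}
\tau\|u^k\|_{\tpsi}^2\leq\cH(u^{k-1})-\cH(u^k).
\end{align}
\end{proposition}

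\begin{proof}
The density $u^0$ is bounded, so $u^0\in D(\cH)$. It lies in $\dot H^{\tpsi}$ because $|\xi|^2e^{-2\omega(\tau)|\xi|^2}$ is bounded and $\cF(u_0)<\infty$. If $u^{k-1}\in D(\cH)$, then \eqref{eq:heat} with $\theta=1$ and monotone convergence give \eqref{eq:entropy}, whence $u^k\in\dot H^{\tpsi}\cap D(\cH)$. The remaining claims follow from \eqref{eq:norms}.
\end{proof}

In particular, both marginals of any piece lie in $\cP\cap L^2$. They therefore have finite energy, by \eqref{eq:norms}, and finite entropy, by Jensen's inequality
\begin{align}\label{eq:jensen}
e^{\cH(\rho)}\leq\|\rho\|_{L^2}^2.
\end{align}

\begin{proposition}[$L^p$ estimate]\label{prop:Lp}
Let $\tpsi$ be the symbol of a L\'evy kernel $\tnu$, and let $1<p<\infty$. Then $\|u^k\|_{L^p}\leq\|u^{k-1}\|_{L^p}$ for all $k\geq1$.
\end{proposition}

\begin{proof}
Given $M>0$, set
\[
f=u^k\wedge M,\qquad Z=\int_{\R^d}f^{p-1}u^k\dd x,\qquad\theta(x,y)=\frac{f(x)^{p-1}}Z.
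\]
The first marginal $\sigma=f^{p-1}u^k/Z$ of this piece is a nondecreasing Lipschitz function of $u^k$. By Plancherel's theorem and formula \eqref{eq:symbol} for $\tnu$, every $g\in L^2$ satisfies
\[
\|g\|_{\tpsi}^2=\iint\big(g(x+h)-g(x)\big)^2\,\tnu(h)\dd h\dd x.
\]
It follows that $\|\sigma\|_{\tpsi}<\infty$ and, by polarization, that $(u^k,\sigma)_{\tpsi}\geq0$. Dominated convergence in \eqref{eq:heat} now yields
\[
0\leq\cH(\mu)-\cH(\sigma)=\int\log\frac{\mu(y)}{\sigma(x)}\;\theta\dd\gamma^k.
\]
Let $\alpha=1-1/p$. From $\sigma\geq f^p/Z$ we get $\theta\leq Z^{-1/p}\sigma(x)^\alpha$. By the inequalities of Jensen and H\"older, and since $\mu$ has mass one,
\[
1\leq\int\Big(\frac{\mu(y)}{\sigma(x)}\Big)^{\alpha}\theta\dd\gamma^k
\leq Z^{-1/p}\int_{\R^d}\mu^\alpha u^{k-1}\dd y\leq Z^{-1/p}\|u^{k-1}\|_{L^p}.
\]
Finally, $Z^{1/p}$ increases to $\|u^k\|_{L^p}$ as $M\to\infty$.
\end{proof}

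\begin{proof}[Proof of Theorem~\ref{thm:main} $(i)$ and $(vi)$]
Item $(i)$ follows from Theorem~\ref{thm:scheme} and Proposition~\ref{prop:entropy}. Convolution with $G_{\omega(\tau)}$ increases neither the entropy nor the $L^p$ norm. Under the respective hypotheses of $(vi)$, the last two propositions thus give $\cH(u_\tau(t))\leq\cH(u_0)$ and $\|u_\tau(t)\|_{L^p}\leq\|u_0\|_{L^p}$. These bounds pass to the narrow limit, the first by (W3) and the second by duality with $C_c(\R^d)$.
\end{proof}

The next corollary serves only to cover data of infinite entropy in $(iv)$ and $(v)$.

\begin{corollary}\label{cor:decay}
There is $A>0$ such that $\cH(u_\tau(t))\leq\max\{A,2/t\}$ for all small $\tau$ and all $t>0$.
\end{corollary}

\begin{proof}
The numbers $h_k=\cH(u^k)$ are nonincreasing. Since $h_0\leq-\frac d2\log(4\pi\omega(\tau))$, we have $\tau h_0\leq1$ for small $\tau$. By \eqref{eq:jensen}, \eqref{eq:norms} and \eqref{eq:entropy}, $e^{h_k}\leq C(1+(h_{k-1}-h_k)/\tau)$. Choose $A>0$ with $e^h\geq C(1+h^2)$ for $h\geq A$, and let $N=\lceil t/\tau\rceil$. If $h_N\geq A$, then $h_{k-1}\geq h_k+\tau h_k^2$ for $1\leq k\leq N$, so
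\[
\frac1{h_k}-\frac1{h_{k-1}}\geq\frac\tau{1+\tau h_k}\geq\frac\tau2.
\]
Summation gives $1/h_N\geq t/2$.
\end{proof}

\section{Convergence of the discrete densities and velocities}\label{sec:convergence}

We keep the sequence $\tau_n$ and the curve $u$ of Theorem~\ref{thm:scheme}.

\begin{theorem}\label{thm:convergence}
Let $0\leq T_0<T$, where $T_0>0$ if $u_0\notin D(\cH)$. Then
\[
u_{\tau_n}\rightharpoonup u\ \text{ in } L^2(T_0,T;H^{\tpsi})\qquad\text{and}\qquad
\nabla v_{\tau_n}\rightharpoonup\nabla v\ \text{ in } L^2(T_0,T;L^2).
\]
If $\tpsi\to\infty$ at infinity, then $u_{\tau_n}\to u$ strongly in $L^2(T_0,T;L^2)$. If $\psi\to\infty$ at infinity, then $\nabla v_{\tau_n}\to\nabla v$ strongly in $L^2(T_0,T;L^2)$.
\end{theorem}

\begin{proof}
For small $\tau$, summing \eqref{eq:entropy} gives
\[
\int_{T_0}^T\|u_\tau(t)\|_{\tpsi}^2\dd t\leq\cH(u_\tau(T_0/2))-\cH(u_\tau(T))\leq C.
\]
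Indeed, the first entropy is bounded above by $\cH(u_0)$ or by Corollary~\ref{cor:decay}, and the second is bounded below by (W3). By \eqref{eq:norms}, the functions $\widehat u_{\tau_n}$ are therefore bounded in $L^2(\R^d\times(T_0,T),\phi\dd\xi\dd t)$ for $\phi=1+\tpsi$ and for $\phi=\psi^*$. They converge to $\widehat u$ pointwise, hence weakly in both spaces. This proves the first assertion.

Now let $\phi=1$ or $\phi=\psi^*$. For every $R>0$,
\[
\int_{T_0}^T\|u_{\tau_n}-u\|_\phi^2\dd t\leq\int_{T_0}^T\!\!\int_{B_R}|\widehat u_{\tau_n}-\widehat u|^2\phi\dd\xi\dd t+C\sup_{|\xi|\geq R}\frac{\phi(\xi)}{\tpsi(\xi)}.
\]
The integral on the right tends to zero by dominated convergence, since $\phi\in L^1_{\rm loc}$. The quotient $\phi/\tpsi$ equals $1/\tpsi$ for $\phi=1$ and $1/\psi$ for $\phi=\psi^*$. Letting $R\to\infty$ proves both strong convergences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} $(ii)$ and $(iii)$]
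The choice $h=\pi\xi/|\xi|^2$ shows that \eqref{eq:compact} implies $\tpsi\to\infty$. Both items now follow from Theorem~\ref{thm:scheme} and Theorem~\ref{thm:convergence} with $T_0=0$.
\end{proof}

\begin{corollary}[Convergence of the flux]\label{cor:flux}
Let $\eta\colon Q\to\R^d$ be bounded and measurable, with compact support in $Q$. If $s_n\to0$ in $\R$ and $h_n\to0$ in $\R^d$, then
\[
\iint_Q\eta(x,t)\cdot\nabla v_{\tau_n}(x-h_n,t)\,u_{\tau_n}(x,t-s_n)\dd x\dd t\longrightarrow\iint_Q\eta\cdot\nabla v\;u\dd x\dd t.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:convergence} and Lemma~\ref{lem:symbol}, both $u_{\tau_n}$ and $\nabla v_{\tau_n}$ converge weakly in $L^2_{\rm loc}(Q)$, and at least one of them converges strongly. Translations by vectors tending to zero preserve both kinds of convergence.
\end{proof}

\section{Weak formulation and energy dissipation}\label{sec:solution}

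We now take translations as competitors in Lemma~\ref{lem:key}. By Lemma~\ref{lem:pressure} and Proposition~\ref{prop:entropy}, $v^k\in L^\infty+L^2$ and $\nabla v^k\in L^2$. We fix Borel representatives of these functions. The choice is irrelevant, because both marginals of $\gamma^k$ have densities.

\begin{theorem}[Euler--Lagrange equation]\label{thm:EL}
Let $k\geq1$ and $h\in\R^d$, and let $z=x+h$ or $z=y+h$. Then, for $\gamma^k$-a.e.\ $(x,y)$,
\begin{align}\label{eq:pointwise}
v^k(x)+\frac{|x-y|^2}{2\tau}\leq v^k(z)+\frac{|z-y|^2}{2\tau}
\end{align}
and
\begin{align}\label{eq:EL}
y=x+\tau\nabla v^k(x).
\end{align}
\end{theorem}

\begin{proof}
Let $E$ be a Borel set with $\gamma^k(E)>0$ and put $\theta=\mathbf 1_E/\gamma^k(E)$. Let $\rho$ be the image of $\theta\gamma^k$ under $(x,y)\mapsto z$. It is a translate of $\sigma$ or of $\mu$, so $\rho\in\cP\cap L^2$. Moreover, $W^2(\rho,\mu)\leq\int|z-y|^2\theta\dd\gamma^k$. By \eqref{eq:key} and \eqref{eq:pairing}, inequality \eqref{eq:pointwise} holds after integration over $E$. As $E$ is arbitrary, it holds $\gamma^k$-a.e.

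For $z=x+se$, with $s>0$ and $e$ a unit vector, \eqref{eq:pointwise} reads
\[
\frac{v^k(x+se)-v^k(x)}s\geq\frac{e\cdot(y-x)}\tau-\frac s{2\tau}.
\]
As $s\to0$, the left-hand side tends to $e\cdot\nabla v^k$ in $L^2$, hence a.e.\ along a sequence. Taking $e=\pm e_1,\dots,\pm e_d$ gives \eqref{eq:EL}.
\end{proof}

The last two theorems are items $(iv)$ and $(v)$ of Theorem~\ref{thm:main}. The integrability claimed in $(iv)$ is part of Theorem~\ref{thm:convergence}.

\begin{theorem}[Weak solution]\label{thm:weak}
The limit curve satisfies Eq.~\eqref{eq:weak}.
\end{theorem}

\begin{proof}
Let $\tau$ be so small that $\varphi$ vanishes for $t\leq\tau$. By \eqref{eq:EL}, the map $x\mapsto x+\tau\nabla v^k(x)$ sends $u^k$ to $u^{k-1}$. After a shift in time, this gives
\[
\iint_Q\big[\varphi(x,t+\tau)-\varphi(x+\tau\nabla v_\tau(x,t),t)\big]\,u_\tau(x,t)\dd x\dd t=0.
\]
Eq.~\eqref{eq:EL} also shows that $\int|\nabla v_\tau|^2u_\tau\dd x=m_\tau^2$. Taylor's formula and \eqref{eq:speed} therefore yield
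\[
\Big|\iint_Q(\partial_t\varphi-\nabla\varphi\cdot\nabla v_\tau)\,u_\tau\dd x\dd t\Big|\leq C_\varphi\,\tau\big(1+2\cF(u_0)\big).
\]
We let $\tau=\tau_n\to0$ and use Corollary~\ref{cor:flux} with $\eta=\nabla\varphi$.
\end{proof}

\begin{theorem}[Energy dissipation inequality]\label{thm:EDI}
The limit curve satisfies \eqref{eq:EDI} for every $T>0$.
\end{theorem}

\begin{proof}
By the convexity of $\cF$ and \eqref{eq:pairing},
\begin{align}\label{eq:convex}
\cF(u^{k-1})-\cF(u^k)\geq(u^k,u^{k-1}-u^k)_{\psi^{-1}}=\int\big(v^k(y)-v^k(x)\big)\dd\gamma^k.
\end{align}
Fix $a,b\in\R^d$. By \eqref{eq:pointwise} with $z=y-\tau a$ and by \eqref{eq:EL}, we have $\gamma^k$-a.e.
\begin{align*}
\frac{v^k(y)-v^k(x)}\tau
&\geq\frac{|\nabla v^k(x)|^2}2+\frac{v^k(y)-v^k(y-\tau a)}\tau-\frac{|a|^2}2\\
&\geq b\cdot\nabla v^k(x)-\frac{|b|^2}2+\int_0^1a\cdot\nabla v^k(y-r\tau a)\dd r-\frac{|a|^2}2.
\end{align*}
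Let $\eta$ be a Borel vector field with compact support in $\R^d\times(0,T)$ that takes finitely many values. Outside a single $\gamma^k$-null set, the last inequality holds for all $a,b$ in the range of $\eta$. We may thus choose $a=\eta(y,t)$ and $b=\eta(x,t)$. Insert the result in \eqref{eq:convex}, integrate over $t\in((k-1)\tau,k\tau]$ and sum over $1\leq k\leq\lceil T/\tau\rceil$. For small $\tau$ we obtain, with $\eta=\eta(x,t)$,
\begin{align*}
\cF(u_0)-\cF(u_\tau(T))
&\geq\iint_Q\Big(\eta\cdot\nabla v_\tau-\frac{|\eta|^2}2\Big)u_\tau\dd x\dd t\\
&\quad+\int_0^1\!\!\iint_Q\Big(\eta\cdot\nabla v_\tau(x-r\tau\eta,t)-\frac{|\eta|^2}2\Big)u_\tau(x,t-\tau)\dd x\dd t\dd r.
\end{align*}
Let $\tau=\tau_n\to0$. For fixed $r$, apply Corollary~\ref{cor:flux} on each of the finitely many sets $\{\eta=a\}$ with $a\neq0$, and use weak convergence for the terms containing $|\eta|^2$. Both integrals over $Q$ tend to $\iint_Q(\eta\cdot\nabla v-\frac12|\eta|^2)u$. By the Cauchy--Schwarz inequality they are bounded uniformly in $r$ and $n$, so the limit passes under the integral in $r$. Since $\cF$ is lower semicontinuous,
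\[
\cF(u_0)-\cF(u(T))\geq\int_0^T\!\!\int_{\R^d}\big(2\eta\cdot\nabla v-|\eta|^2\big)\,u\dd x\dd t.
\]
By rounding the components of $\nabla v$ towards zero and cutting off, we find such fields $\eta_j$ with $\eta_j\to\nabla v$ and $|\nabla v-\eta_j|\leq|\nabla v|$ a.e.\ in $\R^d\times(0,T)$. The integrands $(|\nabla v|^2-|\nabla v-\eta_j|^2)u$ are nonnegative, and Fatou's lemma gives \eqref{eq:EDI}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Examples}\label{sec:examples}

By Lemma~\ref{lem:pressure}, data of finite energy can exist only if $\psi^{-1}$ is locally integrable, and then every element of $\cP\cap L^2$ has finite energy. By \eqref{eq:bounds}, this is always the case for $d\geq3$.

\begin{example}[Kernels with finite second moment]
Let $d\geq3$ and $\int|h|^2\nu(h)\dd h<\infty$. This covers compactly supported L\'evy kernels, as well as the operators $(I-\Delta)^s-I$, $0<s<1$, and $\log(I-\Delta)$ discussed in \cite[Section 7]{FPS25}. Here $\psi\leq C|\xi|^2$, so $\tpsi\geq1/C$. The symbol of a L\'evy kernel tends to zero at the origin, so no kernel $\tnu$ exists. Items $(i)$--$(v)$ of Theorem~\ref{thm:main} and the entropy bound apply nevertheless.
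\end{example}

\begin{example}[Symbols without a kernel]
Theorem~\ref{thm:main} holds, with the same proof, for any $\psi$ that satisfies the conclusions of Lemma~\ref{lem:symbol}. This includes $\psi(\xi)=|\xi_1|^{2s}+\dots+|\xi_d|^{2s}$ with $0<s<1$, whose L\'evy measure is singular for $d\geq2$, and the endpoint cases $\psi=1$ and $\psi(\xi)=|\xi|^2$.
\end{example}

\end{document}
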